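# Bound State Operators and Local Observables in Integrable Quantum Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study scalar factorizing $S$-matrices in two dimensions with bound state poles. We prove that the sum of the left and right bound state operators is self-adjoint for every particle number. This was known for at most two particles, under a positivity assumption which we do not need. As a consequence, the wedge-local fields of Cadamuro and Tanimoto commute strongly. The resulting Haag–Kastler net satisfies modular nuclearity beyond a minimal distance, is asymptotically complete, and has the prescribed $S$-matrix. For the Bullough–Dodd model we remove the minimal distance: the vacuum is cyclic for the algebra of every double cone.

*Key words:* Haag–Kastler net; integrable models; bound states; self-adjointness; modular nuclearity

## 1 Introduction

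The aim of this paper is to construct two-dimensional Haag–Kastler nets whose factorizing $S$-matrix has bound state poles. We follow the program of Schroer [13], in which observables in wedges come first and local observables are found in intersections of wedge algebras. For scalar $S$-matrices without poles in the physical strip, Lechner constructed wedge-local fields [10]. He obtained local observables [11] from the modular nuclearity criterion of [5]. In its corrected form, that proof applies to double cones above a minimal size [1].

For $S$-matrices with poles, Cadamuro and Tanimoto added a bound state operator $\chi$ to Lechner's field and proved weak commutativity [6, 7]. Tanimoto found self-adjoint extensions of its one-particle component [16]. In [17] he reduced strong commutativity to the essential self-adjointness of the sum $\chi_n+\chi'_n$ for all particle numbers $n$. He proved this for $n=1$, and for $n=2$ assuming $\operatorname{Re}S(\theta+\frac{2\pi i}3)\ge0$. To our knowledge the case $n\ge3$ has remained open.

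We solve this problem and complete the construction. For every $S$ in the class of Section 2.2, with no assumption on the real part, we prove the following.

- The operator $\chi_n+\chi_n'$ is self-adjoint on its natural domain for all $n$ (Theorem 3.4).
- The fields commute strongly and generate a Borchers triple with the Bisognano–Wichmann property (Theorems 4.1 and 4.2).
- The vacuum is cyclic for all sufficiently large double cones. The net is asymptotically complete, with scattering function $S$ (Theorems 5.3 and 5.4).
- For the Bullough–Dodd $S$-matrix, modular nuclearity holds at all distances, so the vacuum is cyclic for every double cone (Theorem 6.5).

Self-adjointness comes from an a priori estimate and a deformation of $S$ to the constant $-1$. To remove the minimal distance, we continue the wave function of a wedge observable in $k$ variables with bounds polynomial in $n$, and then exploit its zeros at coinciding rapidities.

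Several ideas are borrowed. The comparison with antisymmetric functions and the scheme of the scattering argument are Lechner's [11]. The identification of the modular objects adapts [5, 12]. The Bisognano–Wichmann property and nuclearity with a minimal distance were announced in the outlook of [17], conditionally on strong commutativity. As we recall, Tanimoto also sketched in talks how the domain of $\chi$ yields the required analyticity; we know of no published proof. Section 6.1 is a version of the form factor equations, compare [4]. Potential theory for the rapidities was used by Kozlowski [9] to prove convergence of explicit form factor series in the sinh-Gordon model.

Section 2 fixes the setting. Section 3 proves self-adjointness and Section 4 constructs the Borchers triple. Section 5 treats local observables and scattering for general $S$, and Section 6 treats the Bullough–Dodd model. Two properties of $S$ are proved in Appendix A.

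## 2 Preliminaries

### 2.1 Borchers triples and modular nuclearity

Let $W_{\rm R}=\{y\in\mathbb R^2:y_1>|y_0|\}=-W_{\rm L}$. A *Borchers triple* $(\mathcal M,U,\Omega)$ consists of a von Neumann algebra $\mathcal M$, a positive energy representation $U$ of $\mathcal P^\uparrow_+$, and a vacuum vector $\Omega$, unique up to a phase. One requires that $\Omega$ be cyclic and separating for $\mathcal M$, and that $\operatorname{Ad}U(g)\mathcal M\subset\mathcal M$ whenever $gW_{\rm R}\subset W_{\rm R}$.

To a double cone $O=(W_{\rm R}+y)\cap(W_{\rm L}+y')$ one assigns
$$\mathcal A(O)=\operatorname{Ad}U(y)\mathcal M\cap\operatorname{Ad}U(y')\mathcal M'.$$
The *size* of $O$ is the spacelike distance between $y$ and $y'$. Let $\Delta$ be the modular operator of $(\mathcal M,\Omega)$, let $U_s$ be the translation by $(0,s)$, and put
$$\Xi_s:\mathcal M\to\mathcal H,\qquad \Xi_s(X)=\Delta^{1/4}U_sX\Omega .$$

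**Theorem 2.1** ([5], [11, Theorems 2.2 and 2.5]; see [1] for $s_0>0$). *Suppose that $\Xi_s$ is nuclear for all $s>s_0\ge0$. Then, for each double cone $O$ of size larger than $s_0$, the algebra $\mathcal A(O)$ is a type III$_1$ factor and $\Omega$ is cyclic and separating for it. If $s_0=0$, the net also satisfies Haag duality and weak additivity.*

### 2.2 Factorizing $S$-matrices with poles

Throughout, $a=\pi/3$ and $\mathbb S_{\alpha,\beta}=\mathbb R+i(\alpha,\beta)$. The scattering function $S(\zeta)$ is a rational function of $e^\zeta$ with the following properties.

- (S1) $|S|=1$ on $\mathbb R$, $S(-\zeta)=S(\zeta)^{-1}$ and $S(i\pi-\zeta)=S(\zeta)$.
- (S2) $S(\zeta)S(\zeta+2ia)=S(\zeta+ia)$.
- (S3) The only poles in $\mathbb S_{0,\pi}$ are simple ones at $ia$ and $2ia$. The residue $R$ at $2ia$ lies in $i\mathbb R_+$.

This is the class of [17] with the condition on the real part omitted; rationality expresses the regularity assumed there. Every such $S$ satisfies [17, Section 2.2 and Appendix A]
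$$S(0)=-1,\qquad |S(\theta+ia/2)|\le1\quad(\theta\in\mathbb R).\tag{2.1}$$
We put $c=\sqrt{2\pi|R|}$. The *Bullough–Dodd* $S$-matrices are
$$S=\frac{f_b\,f_{a+b}}{f_a},\qquad f_t(\zeta)=\frac{\sinh\zeta-i\sin t}{\sinh\zeta+i\sin t},\qquad 0<b<a.\tag{2.2}$$

### 2.3 The wedge-local observables

The symmetric group acts unitarily on $L^2(\mathbb R^n)$ by
$$(D_n(\tau_k)\Psi)(\theta)=S(\theta_{k+1}-\theta_k)\Psi(\dots,\theta_{k+1},\theta_k,\dots),$$
where $\tau_k$ is the transposition of $k$ and $k+1$. Let $P_n$ be the projection onto the space $\mathcal H_n$ of invariant, or *$S$-symmetric*, functions. Let $\mathcal H=\bigoplus\mathcal H_n$, with vacuum $\Omega$ and number operator $N$.

The translation $U(y)$ multiplies by $\exp\big(im\sum_j(y_0\cosh\theta_j-y_1\sinh\theta_j)\big)$, where $m>0$. Boosts shift all rapidities, and $(J\Psi)_n(\theta)=\overline{\Psi_n(\theta_n,\dots,\theta_1)}$. The annihilation operators $(z(\theta)\Psi)_{n-1}=\sqrt n\,\Psi_n(\theta,\cdot)$ and their adjoints satisfy
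$$z(\theta)z(\theta')=S(\theta-\theta')z(\theta')z(\theta),\qquad z(\theta)z^\dagger(\theta')=S(\theta'-\theta)z^\dagger(\theta')z(\theta)+\delta(\theta-\theta').\tag{2.3}$$

Let $x_j=-i\partial/\partial\theta_j$, so that $(e^{\lambda\cdot x}\Psi)(\theta)=\Psi(\theta-i\lambda)$. We use two facts freely.

- The function $\lambda\mapsto\log\|e^{\lambda\cdot x}\Psi\|$ is convex, by Hölder's inequality in Fourier space.
- If $w$ continues boundedly and analytically from $\theta$ to $\theta-i\lambda$, then $w$ preserves $\operatorname{Dom}e^{\lambda\cdot x}$, and $e^{\lambda\cdot x}w\Psi=w(\cdot-i\lambda)e^{\lambda\cdot x}\Psi$ there.

We write $\mathbf 1_k=(1,\dots,1,0,\dots,0)$ and $\mathbf 1'_k=(0,\dots,0,1,\dots,1)$, each with $k$ ones, and $\mathbf 1=\mathbf 1_n$.

Let $\mathcal V$ be the set of squares $\xi=\underline\xi^2$, where $\underline\xi\in H^2(\mathbb S_{0,\pi})\cap H^\infty(\mathbb S_{0,\pi})$ and $\underline\xi(\theta+i\pi)=\overline{\underline\xi(\theta)}$. To $\xi\in\mathcal V$, [17, Section 2.4] associates $u\in H^\infty(\mathbb S_{-a,0})$ such that
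$$|u(\theta)|=1,\qquad u(\theta-ia)=c\,\xi(\theta+ia)\,u(\theta).\tag{2.4}$$
The operator $A=\bar u\,e^{ax}u$ on $\mathcal H_1$ is positive and self-adjoint. A subscript indicates the variable on which it acts. The *bound state operator* is $\chi(\xi)=\bigoplus\chi_n(\xi)$, where $\chi_0=0$ and
$$\chi_n(\xi)=nP_nA_1\quad\text{on }\mathcal H_n\cap\operatorname{Dom}A_1 .$$
On vectors of finite particle number with components in these domains, we define
$$\tilde\phi(\xi)=z^\dagger(\xi)+\chi(\xi)+z(\xi)=\int d\theta\,\big[\xi(\theta)z^\dagger(\theta)+c\,\xi(\theta+ia)z^\dagger(\theta)z(\theta-ia)+\xi(\theta+3ia)z(\theta)\big].\tag{2.5}$$

For $\eta\in J\mathcal V$ put $\tilde\phi'(\eta)=J\tilde\phi(J\eta)J$. Its bound state part is $\chi'_n(\eta)=nP_nB_n$, where $B=\bar v\,e^{-ax}v$ and $v\in H^\infty(\mathbb S_{0,a})$ is unimodular on $\mathbb R$. Let $\mathscr D$ be the intersection of the domains of $\tilde\phi(\xi)$ and $\tilde\phi'(\eta)$.

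We need three results of [17]. None of them uses the condition on the real part.

- (T1) [17, Proposition 3.2] For $\Phi,\Psi\in\mathscr D$ one has $\langle\tilde\phi(\xi)\Phi,\tilde\phi'(\eta)\Psi\rangle=\langle\tilde\phi'(\eta)\Phi,\tilde\phi(\xi)\Psi\rangle$.
- (T2) [17, Lemma 3.5] If $g$ is a boost followed by a translation in $W_{\rm R}$, then $U(g)$ preserves $J\mathcal V$ and $\operatorname{Ad}U(g)\tilde\phi'(\eta)=\tilde\phi'(U(g)\eta)$.
- (T3) [17, Proposition 3.1], a form of the Driessler–Fröhlich theorem [8]. Let $X,Y,T_0$ be symmetric on a common domain, on which $T=X+Y+T_0\ge1$ is essentially self-adjoint. Suppose that $X$ and $Y$ commute weakly and are $T$-bounded. Suppose also that the forms $[T_0,X]$ and $[T_0,Y]$ are bounded both by $C\|T^{1/2}\Phi\|\|T^{1/2}\Psi\|$ and by $C\|\Phi\|\|T\Psi\|$. Then $X$ and $Y$ are essentially self-adjoint on that domain and commute strongly.

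Finally, let $\mathcal G$ be the span of the functions $e^{-\delta\theta^2+w\theta}$ with $\delta>0$ and $w\in\mathbb C$. Fourier transformation shows that $\mathcal G$ is dense in $H^2(\mathbb S_{0,\pi})$. Each generator has the form $(\underline\xi_1+i\underline\xi_2)^2$ with $\underline\xi_1,\underline\xi_2$ as above. By polarization, $\mathcal G$ lies in the complex span of $\mathcal V$.

## 3 Self-adjointness of bound state operators

We fix $\xi\in\mathcal V$ and $\eta\in J\mathcal V$. In this section, constants may depend on $\xi$, $\eta$, $n$ and the parameter $t$ below.

### 3.1 Deformation to antisymmetric functions

By Lemma A.1, there are $\kappa\in(0,a/2)$ and $\gamma\in H^\infty(\mathbb S_{-\kappa,\pi})$ such that
$$S=-e^{\ell},\qquad \ell(\zeta)=\gamma(\zeta)-\gamma(-\zeta)\qquad\text{on }\mathbb S_{-\kappa,\kappa}.$$
For $t\in[0,1]$ put $S_t=-e^{t\ell}$. This function is bounded in $\mathbb S_{-\kappa,\kappa}$, is unimodular on $\mathbb R$, and satisfies $S_t(-\theta)=S_t(\theta)^{-1}$. We can therefore define $D^t_n$, $P^t_n$, $\mathcal H^t_n$, $\chi^t_n=nP^t_nA_1$ and $\chi'^t_n=nP^t_nB_n$ as before. The space $\mathcal H^0_n$ consists of the antisymmetric functions.

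Put
$$W_t(\theta)=\exp\Big(t\sum_{i<j}\gamma(\theta_j-\theta_i)\Big).$$
Then $D^t_n(\sigma)W_t=W_tD^0_n(\sigma)$ for every permutation $\sigma$. The functions $W_t^{\pm1}$ continue boundedly to $\theta-i\lambda$ whenever $\lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-a$. They preserve $\operatorname{Dom}e^{\lambda\cdot x}$ for such $\lambda$, as well as $\operatorname{Dom}A_1$ and $\operatorname{Dom}B_n$.

For $\Psi\in\operatorname{Dom}\chi_n^t$, the vector $A_1\Psi$ is invariant under permutations of the last $n-1$ variables. With $\rho_k=\tau_{k-1}\cdots\tau_1$, this gives
$$\chi^t_n\Psi=\sum_{k=1}^nD^t_n(\rho_k)A_1\Psi,\qquad (D^t_n(\rho_k)\Theta)(\theta)=\prod_{j<k}S_t(\theta_k-\theta_j)\,\Theta(\theta_k,\theta_1,\dots,\widehat{\theta_k},\dots,\theta_n).\tag{3.1}$$

### 3.2 Estimates

**Lemma 3.1.** *On the respective domains, $\|A_1\Psi\|\le C\|\chi^t_n\Psi\|$ and $\|B_n\Psi\|\le C\|\chi'^t_n\Psi\|$.*

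*Proof.* The second estimate follows from the first by conjugation with $J$. The unitary $u^{\otimes n}$ commutes with $D^t_n$, so we may assume $A=e^{ax}$.

Put $Q(\lambda)=\|e^{\lambda\cdot x}W_t^{-1}\Psi\|$. Since $W_t^{-1}\Psi$ is antisymmetric, $Q$ is symmetric and logarithmically convex. Let
$$\Sigma=\Big\{\lambda:\lambda_1\ge\dots\ge\lambda_n\ge0,\ \sum\lambda_j=a\Big\},\qquad\alpha_k=\frac ak\mathbf 1_k,\qquad Q_k=Q(\alpha_k).$$
We normalize $Q_1=1$. On $\Sigma$ we then have $Q\le1$, and $\|e^{\lambda\cdot x}\Psi\|$ is comparable to $Q(\lambda)$. We must bound $\|\chi^t_n\Psi\|$ from below.

The vector $\Theta_k=e^{\alpha_k\cdot x}\Psi$ is invariant under permutations of the first $k$ variables and of the last $n-k$ variables. By (3.1),
$$\langle\Theta_k,\chi^t_n\Psi\rangle=k\,\big\|e^{\frac12(\alpha_1+\alpha_k)\cdot x}\Psi\big\|^2+(n-k)\,\langle\Theta_k,D^t_n(\rho_{k+1})e^{ax_1}\Psi\rangle.\tag{3.2}$$
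The point $\alpha_k$ is an average of permutations of $\frac12(\alpha_1+\alpha_k)$. Hence the first term is at least $C^{-1}Q_k^2$.

For the second term let $k<n$, $\varepsilon=\kappa/(2a)$ and $\nu=\varepsilon(\alpha_k-\alpha_{k+1})$. Apply $e^{-\nu\cdot x}$ to the left vector and $e^{\nu\cdot x}$ to the right one. The left vector becomes $e^{((1-\varepsilon)\alpha_k+\varepsilon\alpha_{k+1})\cdot x}\Psi$, whose norm is at most $CQ_{k+1}^\varepsilon$. On the right, the arguments of $S_t$ acquire the imaginary part $\varepsilon a/k<\kappa$. Up to a permutation of variables, the remaining factor is $e^{\mu\cdot x}\Psi$, where
$$\mu=\Big(a-\frac{\varepsilon a}{k+1},\ \underbrace{\frac{\varepsilon a}{k(k+1)},\dots,\frac{\varepsilon a}{k(k+1)}}_{k},\ 0,\dots,0\Big)\in\Sigma .$$
The right vector therefore has norm at most $C$. With $Q_{n+1}=0$, equation (3.2) gives
$$Q_k^2\le C\big(\|\chi^t_n\Psi\|+Q_{k+1}^\varepsilon\big),\qquad k=1,\dots,n.$$
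If $\|\chi^t_n\Psi\|$ could be arbitrarily small, so would be $Q_n,Q_{n-1},\dots,Q_1$ in turn. This contradicts $Q_1=1$. ∎

The next lemma is a variant of [17, Proposition 3.3].

**Lemma 3.2.** *Let $0<\varepsilon\le\frac12$. Suppose that $S_t$ is bounded and analytic for $0\le\operatorname{Im}\zeta\le\varepsilon a$, and put $K=\sup_\theta|S_t(\theta+i\varepsilon a)|$. On $\operatorname{Dom}\chi^t_n\cap\operatorname{Dom}\chi'^t_n$,*
$$\operatorname{Re}\langle\chi'^t_n\Psi,\chi^t_n\Psi\rangle\ge-n\|u\|_\infty\|v\|_\infty K^{n-1}\,\|A_1^{1-\varepsilon}\Psi\|\,\|B_n^{1-\varepsilon}\Psi\|.$$

*Proof.* The vector $B_n\Psi$ is invariant under permutations of the first $n-1$ variables. By (3.1),
$$\langle\chi'^t_n\Psi,\chi^t_n\Psi\rangle=n(n-1)\langle B_n\Psi,A_1\Psi\rangle+n\langle B_n\Psi,D^t_n(\rho_n)A_1\Psi\rangle .$$
The first term is nonnegative, because for $n\ge2$ the positive operators $A_1$ and $B_n$ commute strongly.

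Let $\mathbf S=\prod_{j<n}S_t(\theta_n-\theta_j)$. The function $w=v(\theta_n)\bar u(\theta_n)\mathbf S$ continues boundedly from $\theta_n$ to $\theta_n+i\varepsilon a$. Therefore
$$B_n^\varepsilon\,\mathbf S\,A_n^\varepsilon\subset\bar v\;w(\theta_n+i\varepsilon a)\;u,$$
which has norm at most $\|u\|_\infty\|v\|_\infty K^{n-1}$. Up to a permutation of the variables of $\Theta=A_1^{1-\varepsilon}\Psi$, we have $D^t_n(\rho_n)A_1\Psi=\mathbf SA_n^\varepsilon\Theta$. This bounds the second term. ∎

### 3.3 Arbitrary particle number

For completeness we include a short proof of [17, Proposition 4.5], using the same decomposition as there.

**Lemma 3.3.** *$A+B$ is self-adjoint on $\operatorname{Dom}A\cap\operatorname{Dom}B$.*

*Proof.* Let $\Pi_\pm$ be the spectral projections of $x$ for the two half-lines. On $\operatorname{Dom}e^{ax}$ we have $A=\bar u\,u(\cdot-ia)e^{ax}$. So $A\Pi_-$ is everywhere defined and bounded, and hence $\Pi_-A$ is bounded too. Thus $A$ differs from $\Pi_+A\Pi_+$ by a bounded operator, and the latter is self-adjoint on $\operatorname{Dom}A$. The same holds for $B$ and $\Pi_-B\Pi_-$. The direct sum of these two compressions is self-adjoint on $\operatorname{Dom}A\cap\operatorname{Dom}B$, and differs from $A+B$ by a bounded operator. ∎

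**Theorem 3.4.** *For every $n$, the operators $\chi_n(\xi)$, $\chi'_n(\eta)$ and $\chi_n(\xi)+\chi'_n(\eta)$ are self-adjoint on their natural domains.*

*Proof.* Let $\mathcal E=\mathcal H^0_n\cap\operatorname{Dom}A_1\cap\operatorname{Dom}B_n$, a Banach space with norm $\|\Phi\|+\|A_1\Phi\|+\|B_n\Phi\|$. The function $W_t$ maps $\mathcal E$ isomorphically onto the domain of $\chi^t_n+\chi'^t_n$. Moreover,
$$L_t:=W_t^{-1}(1+\chi^t_n+\chi'^t_n)W_t=1+nP^0_n\big(e^{tg}A_1+e^{tg'}B_n\big),$$
where
$$g=\sum_{j>1}\big[\gamma(\theta_j-\theta_1+ia)-\gamma(\theta_j-\theta_1)\big],\qquad g'=\sum_{j<n}\big[\gamma(\theta_n-\theta_j+ia)-\gamma(\theta_n-\theta_j)\big]$$
are bounded. So $t\mapsto L_t$ is a norm continuous family of bounded maps $\mathcal E\to\mathcal H^0_n$.

Apply Lemma 3.1, and Lemma 3.2 with $\varepsilon=\kappa/(2a)$. For every $\delta>0$ we have $\|A_1^{1-\varepsilon}\Psi\|\le\delta\|A_1\Psi\|+C_\delta\|\Psi\|$, and likewise for $B_n$. Together with positivity, this yields
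$$\|\Psi\|+\|A_1\Psi\|+\|B_n\Psi\|\le C\|(1+\chi^t_n+\chi'^t_n)\Psi\|.$$
Each $L_t$ is thus bounded below, and by continuity and compactness the bound is uniform in $t$.

The operator $L_0=1+\sum_j(A+B)_j$ is onto, by Lemma 3.3 and the spectral theorem. The uniform lower bound and the Neumann series propagate invertibility from $t=0$ to $t=1$. Hence the positive symmetric operator $1+\chi_n+\chi_n'$ is onto, and so it is self-adjoint. Omitting $B$ or $A$ gives the other two statements. ∎

## 4 Strong commutativity

### 4.1 The fields

Here we carry out the reduction of [17, Corollary 3.4].

**Theorem 4.1.** *For $\xi\in\mathcal V$ and $\eta\in J\mathcal V$, the operators $\tilde\phi(\xi)$ and $\tilde\phi'(\eta)$ are essentially self-adjoint on $\mathscr D$, and their closures commute strongly.*

*Proof.* By (2.1), Lemma 3.2 applies with $t=1$, $\varepsilon=\frac12$ and $K\le1$. Since $n\|A_1^{1/2}\Psi\|^2=\langle\Psi,\chi_n\Psi\rangle$, it gives, uniformly in $n$,
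$$2\operatorname{Re}\langle\chi'\Psi,\chi\Psi\rangle\ge-\|u\|_\infty\|v\|_\infty\langle\Psi,(\chi+\chi')\Psi\rangle .$$
Let $T_0=r(N+1)$ and $T_1=\chi+\chi'+T_0$. By Theorem 3.4, $T_1$ is essentially self-adjoint on $\mathscr D$. For large $r$,
$$\|T_1\Psi\|^2\ge\|\chi\Psi\|^2+\|\chi'\Psi\|^2+\|T_0\Psi\|^2.$$

The creation and annihilation parts of the fields are bounded by multiples of $(N+1)^{1/2}$. Increasing $r$ and using the Kato–Rellich theorem, we find that $T=\tilde\phi(\xi)+\tilde\phi'(\eta)+T_0$ is essentially self-adjoint on $\mathscr D$, with
$$T\ge N+1,\qquad\|T\Psi\|\ge\tfrac12\|T_1\Psi\|.$$
So both fields are $T$-bounded. The commutator $[N,\tilde\phi(\xi)]=z^\dagger(\xi)-z(\xi)$ is bounded by a multiple of $(N+1)^{1/2}$, and so is the one for $\tilde\phi'(\eta)$. Now apply (T1) and (T3). ∎

### 4.2 The Borchers triple and its modular objects

We denote the closures by the same symbols and set
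$$\mathcal M=\{e^{it\tilde\phi'(\eta)}:\eta\in J\mathcal V,\ t\in\mathbb R\}''.$$

**Theorem 4.2.** *$(\mathcal M,U,\Omega)$ is a Borchers triple. Its modular conjugation is $J$, and $\Delta^{1/2}=e^{\pi\mathbf 1\cdot x}$ on each $\mathcal H_n$.*

*Proof.* Covariance follows from (T2) and the continuity of $U$. In particular, boosts preserve $\mathcal M$.

Suppose that $\mathcal K=\overline{\mathcal M\Omega}$ contains $\mathcal H_0,\dots,\mathcal H_n$. For $\Psi\in\operatorname{Dom}\chi'_n(\eta)$, it contains $\tilde\phi'(\eta)\Psi$, and hence the $(n+1)$-particle component of this vector. These components are total in $\mathcal H_{n+1}$. So $\Omega$ is cyclic, as in [6]. By Theorem 4.1 we have $J\mathcal MJ\subset\mathcal M'$, so $\Omega$ is also separating.

Let $J_{\mathcal M}$ and $\Delta$ be the modular objects, and let $\Delta_0=e^{2\pi\mathbf 1\cdot x}$, so that $\Delta_0^{it}$ is a boost. By Borchers' theorem [3], $J_{\mathcal M}$ and $\Delta^{it}$ commute with the mass operator, so $\mathcal H_1$ reduces them. The Tomita operator of $\mathcal M$ fixes each $\eta=\tilde\phi'(\eta)\Omega$, and its adjoint fixes each $\xi=\tilde\phi(\xi)\Omega$. On $\mathcal H_1$, these vectors span cores for $J\Delta_0^{1/2}$ and for its adjoint. Hence $J_{\mathcal M}=J$ and $\Delta=\Delta_0$ on $\mathcal H_1$.

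We claim that a unitary $V$ which normalizes $\mathcal M$ and is the identity on $\mathcal H_0\oplus\mathcal H_1$ equals $1$. Suppose $V=1$ on $\mathcal H_0,\dots,\mathcal H_n$. Let $\Psi\in\operatorname{Dom}\chi_n'(\eta)$ and $Y\in\mathcal M'$. Since $V^*YV\in\mathcal M'$,
$$\langle Y\Omega,V\tilde\phi'(\eta)\Psi\rangle=\langle V^*YV\eta,\Psi\rangle=\langle Y\eta,\Psi\rangle=\langle Y\Omega,\tilde\phi'(\eta)\Psi\rangle .$$
So $V$ fixes $\tilde\phi'(\eta)\Psi$, and therefore $V=1$ on $\mathcal H_{n+1}$. This proves the claim.

The claim applied to $\Delta^{it}\Delta_0^{-it}$ gives $\Delta=\Delta_0$. Then $J\mathcal MJ\subset\mathcal M'$ is invariant under the modular group and has $\Omega$ as a cyclic vector. By Takesaki's theorem [15], it equals $\mathcal M'$. The claim applied to $J_{\mathcal M}J$ completes the proof. ∎

## 5 Local observables

### 5.1 Wave functions of wedge observables

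**Lemma 5.1.** *Let $X\in\mathcal M$. Let $\Phi$ have finite particle number and components in $\operatorname{Dom}e^{ax_1}$. Then $e^{-\theta_1^2}(X\Phi)_n\in\operatorname{Dom}e^{ax_1}$ for all $n\ge1$, and*
$$X\tilde\phi(\xi)\Phi=\tilde\phi(\xi)X\Phi\qquad(\xi\in\mathcal G),\tag{5.1}$$
*where $\tilde\phi(\xi)$ acts componentwise by the expression (2.5), which is linear in $\xi$. If $\|X\|\le1$, then*
$$\|e^{ax_1/2}e^{-\theta_1^2}(X\Omega)_n\|\le C,\qquad\|e^{ax_1}e^{-\theta_1^2}(X\Omega)_n\|\le C_n.\tag{5.2}$$

*Proof.* First let $\xi\in\mathcal V$. By Theorem 4.1, $X\Phi$ is in the domain of the closure of $\tilde\phi(\xi)$, and (5.1) holds for this closure. Testing against $\operatorname{Dom}\chi_n(\xi)$ and using Theorem 3.4, we get $(X\Phi)_n\in\operatorname{Dom}\chi_n(\xi)$ and
$$\chi_n(\xi)(X\Phi)_n=\big(X\tilde\phi(\xi)\Phi-z^\dagger(\xi)X\Phi-z(\xi)X\Phi\big)_n.\tag{5.3}$$

The complex conjugate of (2.4) reads $c\,\xi(\theta+2ia)=\tilde u(\theta)u(\theta)$, where $\tilde u(\zeta)=\overline{u(\bar\zeta-ia)}$ is bounded and analytic in $\mathbb S_{-a,0}$. For $\psi\in\operatorname{Dom}A$, it follows that
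$$A\psi=e^{ax}\big(c\,\xi(\cdot+2ia)\psi\big),\qquad\|e^{ax/2}c\,\xi(\cdot+2ia)\psi\|\le\|u\|_\infty\|A^{1/2}\psi\|.$$
The choice $\xi(\theta)=e^{-(\theta-i\pi/2)^2}$ gives the stated regularity. For any other $\xi\in\mathcal V$, the first identity shows that $A_1$ acts on $(X\Phi)_n$ as in (2.5). Linearity then gives (5.1).

For this Gaussian and $\Psi=X\Omega$, equation (5.3) gives $\|\chi_n\Psi_n\|\le C\sqrt n$. Hence $n\|A_1^{1/2}\Psi_n\|^2\le C\sqrt n$, which is the first bound. The second follows from Lemma 3.1. ∎

With suprema over the unit ball of $\mathcal M$, define
$$M_k(n,\delta)=\sup\big\|e^{\frac a2\mathbf 1_k\cdot x}e^{-\delta|\theta|^2}(X\Omega)_n\big\|,\qquad F_n(X)=e^{-|\theta|^2}(\Delta^{1/4}X\Omega)_n,\qquad\beta_n=\sup\|F_n(X)\|.$$
We have $M_0\le1$ and $\beta_n\le1$. By (5.2), $M_1(n,1)\le C$.

**Lemma 5.2.** *There is an absolute constant $C$ such that, for $\|X\|\le1$, $k+k'\le n$ and $0\le\epsilon\le a/4$,*
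$$\big\|e^{\epsilon(\mathbf 1_k-\mathbf 1'_{k'})\cdot x}F_n(X)\big\|\le C^n\max\{1,M_k(n,1),M_{k'}(n,1)\}.$$

*Proof.* Let $G=\prod_je^{-(\theta_j+i\pi/2)^2}(X\Omega)_n$. By Theorem 4.2,
$$e^{\frac\pi2\mathbf 1\cdot x}G=F_n(X),\qquad e^{\pi\mathbf 1\cdot x}G=\prod_je^{-(\theta_j-i\pi/2)^2}(JX^*\Omega)_n .$$
So $\|e^{\lambda\cdot x}G\|$ is at most $C^nM_k(n,1)$ at $\lambda=\frac a2\mathbf 1_k$, and at most $C^nM_{k'}(n,1)$ at $\lambda=\pi\mathbf 1-\frac a2\mathbf 1'_{k'}$. Convexity at the midpoint gives the claim for $\epsilon=a/4$. Interpolation with $\|F_n(X)\|\le1$ gives the rest. ∎

### 5.2 Modular nuclearity

**Theorem 5.3.** *There is $s_0<\infty$ such that $\Xi_s$ is nuclear for all $s>s_0$. If $\beta_n^{1/n}\to0$, one can take $s_0=0$.*

*Proof.* Fix $0<\epsilon<\kappa/2$ and let $\|X\|\le1$. The function $Y_n=\exp\big(\frac12\sum_{i<j}\ell(\theta_j-\theta_i)\big)$ is unimodular, and $\Phi=Y_n^{-1}F_n(X)$ is antisymmetric. Shifting one variable by $\pm i\epsilon$ affects $n-1$ factors of $Y_n$. So Lemma 5.2 gives
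$$\|e^{\epsilon x_1}\Phi\|+\|e^{-\epsilon x_n}\Phi\|\le C^n.$$
By antisymmetry, $\|e^{\epsilon\max_j|x_j|}\Phi\|\le C^n$ with a larger $C$. By the Cauchy–Schwarz inequality, the vector
$$\Theta_n(X)=\exp\Big(\frac\epsilon{2n}\sum_j|x_j|\Big)\Phi$$
satisfies $\|\Theta_n(X)\|\le C^n\beta_n^{1/2}$.

The $n$-particle component of $\Xi_s(X)$ is
$$e^{-ms\sum\cosh\theta_j}(\Delta^{1/4}X\Omega)_n=Y_n\,T^{\otimes n}\Theta_n(X),\qquad T=e^{\theta^2-ms\cosh\theta}\,e^{-\epsilon|x|/2n}.$$
We use the bound $\|f(\theta)g(x)\|_1\le C\|f\|_{\ell^1(L^2)}\|g\|_{\ell^1(L^2)}$ on the trace norm [14, Theorem 4.5], where $\|f\|_{\ell^1(L^2)}=\sum_{j\in\mathbb Z}\|f\|_{L^2(j,j+1)}$. It gives $\|T\|_1\le n\tau(s)$, where $\tau(s)$ is finite for $s>0$ and tends to $0$ as $s\to\infty$.

On antisymmetric functions, $T^{\otimes n}$ has trace norm at most $\|T\|_1^n/n!$. The nuclear norm of $\Xi_s$ is therefore at most
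$$1+\sum_{n\ge1}\big(eC\tau(s)\big)^n\beta_n^{1/2}.$$
Both assertions follow. ∎

### 5.3 Scattering states

By Theorems 2.1 and 5.3, the vacuum is cyclic for large double cones, so Haag–Ruelle theory applies.

**Theorem 5.4.** *Let $\psi_j\in L^2(I_j)$, where $I_1<\dots<I_n$ are disjoint compact intervals. The outgoing and incoming scattering states of $\psi_1,\dots,\psi_n$ are*
$$z^\dagger(\psi_1)\cdots z^\dagger(\psi_n)\Omega\qquad\text{and}\qquad z^\dagger(\psi_n)\cdots z^\dagger(\psi_1)\Omega,$$
*respectively. Hence the net is asymptotically complete, and its $S$-matrix acts on $n$ particles as multiplication by $\prod_{i<j}S(|\theta_i-\theta_j|)$.*

*Proof.* Let $X\in\mathcal M$, $Y\in\mathcal M'$, $r\ge1$ and $\xi=U_{-r}(Y\Omega)_1$. We first show that
$$\big\|(X\xi-z^\dagger(\xi)X\Omega)_k\big\|\le C_k\|X\|\big(\|(Y^*\Omega)_1\|+e^{-mr/2}\|Y\|\big).\tag{5.4}$$
By Theorem 4.2, $\xi\in H^2(\mathbb S_{0,\pi})$ and $\|\xi(\cdot+i\pi)\|=\|(Y^*\Omega)_1\|$. Furthermore,
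$$|\xi(\theta+ia)|\le C\|Y\|e^{-mr\sin a\cosh\theta}.$$
For $\Phi=\Omega$, the identity (5.1) extends from $\mathcal G$ to $H^2(\mathbb S_{0,\pi})$ as an equality almost everywhere. Indeed, the bound state term converges pointwise, and the other terms converge in $L^2$. Estimating the bound state term by (5.2) gives (5.4).

We recall the following from Haag–Ruelle theory [2], [11, Section 6]. For $\psi_j$ in a dense subspace of $L^2(I_j)$, there are operators $X_j(t)$ with $X_j(t)\Omega=\psi_j$ and $X_j(t)^*\Omega=0$. Their product, taken in any order and applied to $\Omega$, converges to the scattering state as $t\to\pm\infty$. Up to errors which decay in norm faster than any power of $t$, the operator $X_j(t)$ is polynomially bounded and localized in $O+tV_j$. Here $O$ is a fixed double cone and $V_j$ is an arbitrarily small neighborhood of $\{1\}\times\tanh I_j$.

So there are $y\in\mathbb R^2$ and $\epsilon>0$ with the following property. For large positive $t$, up to such errors, $Z_t=X_2(t)\cdots X_n(t)$ is localized in $W_{\rm R}+ty$, and $X_1(t)$ is localized in $W_{\rm L}+ty-(0,\epsilon t)$. The translate of (5.4) shows that every component of $Z_t\psi_1-z^\dagger(\psi_1)Z_t\Omega$ tends to $0$. Induction on $n$ and continuity in the $\psi_j$ give the outgoing state. For $t\to-\infty$, the spatial order is reversed.

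Vectors of either form are total in $\mathcal H_n$, and (2.3) gives the $S$-matrix. ∎

## 6 The Bullough–Dodd model

In this section $S$ is given by (2.2), and we take $\kappa<\min\{b,a-b\}$. We will prove that $\beta_n^{1/n}\to0$.

All zeros and poles of $S$ lie in $i\Lambda$, where $\Lambda=\{0,b,-b\}+a\mathbb Z$. Put
$$q(\zeta)=\prod_{t\in\Lambda\cap(0,\pi]}(\cosh\zeta-\cos t)^L,\qquad p(\zeta)=\frac{q(\zeta)}{S(\zeta+ia)}.$$
Then $q\ge q(0)>0$ on $\mathbb R$, and $p$ has a simple zero at $0$. We fix $L$ so large that $p$ vanishes at $\pm ia,\pm2ia,\pm3ia$, and that
$$p,\qquad pS^{\pm1},\qquad pS(\cdot+ia),\qquad pS(\cdot+2ia)$$
are Laurent polynomials in $e^\zeta$. The zeros of $p$ lie in $i\Lambda$.

Let $\mathcal G_k$ be the algebraic tensor power of $\mathcal G$. We call $h\in\mathcal G_k$ *adapted* if it is divisible in $\mathcal G_k$ by $\prod_{i<j}p(\theta_i-\theta_j)$. We write
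$$\Phi(h)=\int d\theta\,h(\theta)z^\dagger(\theta_1)\cdots z^\dagger(\theta_k)\Omega=\sqrt{k!}\,P_kh.$$

### 6.1 Analyticity

An adapted $h$ can be written as a finite sum $\sum_r\xi_r\otimes h_r$, with $\xi_r\in\mathcal G$ and $h_r$ adapted.

**Lemma 6.1.** *In this situation, $X\Phi(h)=\sum_r\tilde\phi(\xi_r)X\Phi(h_r)$ for all $X\in\mathcal M$.*

*Proof.* The factors $p$ cancel the poles of the $S$-factors in $P_{k-1}h_r$. So $\Phi(h_r)\in\mathcal G_{k-1}$, and Lemma 5.1 applies to it. The entire function $\sum_r\xi_r(w)(P_{k-1}h_r)(\theta)$ is divisible by $p(w-\theta_1)$. The bound state and annihilation terms of $\sum_r\tilde\phi(\xi_r)\Phi(h_r)$ evaluate this function at $w-\theta_1=2ia$ and $3ia$, respectively, so they vanish. The creation term is $\Phi(h)$. Now use (5.1). ∎

We call $X\in\mathcal M$ *entire* if it is entire analytic for the modular group.

**Lemma 6.2.** *If $X$ is entire, then $\Psi_n=(X\Omega)_n$ continues analytically to the tube*
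$$\{\zeta:|\operatorname{Im}\zeta_j|<\pi/2\text{ for all }j,\quad-\kappa<\operatorname{Im}(\zeta_j-\zeta_i)<a+\kappa\text{ for }i<j\}.$$
*It is $O(e^{C|\operatorname{Re}\zeta|})$ when $\operatorname{Im}\zeta$ stays in a compact subset of the base of this tube.*

*Proof. Crossing.* Let $Y\in\mathcal M$, and let $h\in\mathcal G_n$ be divisible by $\prod_{i\ne j}p(\theta_i-\theta_j)$. We claim that
$$I_k=\int d\theta\,h(\theta-i\pi\mathbf 1_k)\,\langle\Omega,z(\theta_n)\cdots z(\theta_{k+1})\,Y\,z^\dagger(\theta_k)\cdots z^\dagger(\theta_1)\Omega\rangle$$
does not depend on $k$. These integrals are finite sums of matrix elements of $Y$.

In $I_{k+1}$, use Lemma 6.1 to replace $Yz^\dagger(\theta_{k+1})$ by a field acting to the left of $Y$. The annihilation term of this field gives $I_k$. Its creation and bound state terms are sums over $j>k+1$, in which the test function is evaluated at $\theta_{k+1}=\theta_j$ and at $\theta_{k+1}=\theta_j+ia$. There the factor $p(\theta_{k+1}-i\pi-\theta_j)$ vanishes. This proves the claim.

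*Meromorphy.* Let $\hat p=\prod_{i\ne j}p(\theta_i-\theta_j)^2$, and take $h=\hat p(\theta)e^{-|\theta-w|^2-iy\cdot\theta}$ with $w,y\in\mathbb R^n$. Then
$$|I_0|=|I_k|\le Ce^{C|w|}e^{-\pi(y_1+\dots+y_k)}.$$
The product of $h$ with the $S$-factor of any permutation retains the required divisibility. By $S$-symmetry, we may therefore replace $\{1,\dots,k\}$ by any subset of the indices. So the Fourier transform of $\hat p\,e^{-|\theta-w|^2}(Y\Omega)_n$ is bounded by
$$Ce^{C|w|}\exp\Big(-\pi\sum_j\max\{y_j,0\}\Big).$$
It follows that $\hat p\,(Y\Omega)_n$ is analytic in $(\mathbb S_{-\pi,0})^n$. The choice $w=\operatorname{Re}\zeta$ gives exponential bounds. Taking $Y=\Delta^{-1/4}X\Delta^{1/4}$, we obtain the same for $\hat p\,\Psi_n$ in $(\mathbb S_{-\pi/2,\pi/2})^n$.

*Absence of poles.* In the stated tube, poles of $\Psi_n$ can only lie on hyperplanes $\zeta_j-\zeta_i=it$ with $i<j$ and $0\le t\le a$. Suppose there is a pole with $i=1$. Its leading coefficient cannot vanish on all points of the hyperplane with $\zeta_2,\dots,\zeta_n$ real, since these form a uniqueness set. Then $\Psi_n(\theta_1-it,\theta_2,\dots,\theta_n)$ would not be locally square integrable, contrary to Lemma 5.1. For $i>1$, we move $\zeta_i$ to the first position by $S$-symmetry. The resulting $S$-factors do not involve $\zeta_j$, so there is no pole in this case either.

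It remains to divide the bound by $\hat p$. The function $p$ has finitely many zeros modulo $2\pi i$, and $|p|$ is bounded below away from them. On the complex line through $\zeta$ in the direction $(1,2,\dots,n)$, we can thus find a small circle around $\zeta$ on which $|\hat p|$ has a positive lower bound independent of $\zeta$. The maximum principle completes the proof. ∎

### 6.2 Continuation in several variables

**Proposition 6.3.** *For each $k$ and $\delta>0$ there is $C$ such that $M_k(n,\delta)\le Cn^C$ for all $n\ge\max\{k,1\}$.*

*Proof.* Gaussian averages over the modular group approximate any $X$ by entire elements of no larger norm. By Fatou's lemma in Fourier space, it suffices to consider $\Psi=X\Omega$ with $X$ entire and $\|X\|\le1$.

*Normal ordering.* For a partition $\{1,\dots,k\}=I_+\sqcup I_0\sqcup I_-$, let $\vartheta_j$ be $\theta_j$, $\theta_j+ia$ or $\theta_j+3ia$ according as $j\in I_+$, $I_0$ or $I_-$. For $i<j$, put
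$$s_{ij}(d)=\begin{cases}S(d+ia)&\text{if }i\in I_0\text{ or }j\in I_0,\\ S(d)&\text{if }i\in I_-\text{ and }j\in I_+,\\ 1&\text{otherwise.}\end{cases}$$
We claim that, for adapted $h$,
$$X\Phi(h)=\sum_{I_+,I_0,I_-}c^{|I_0|}\int d\theta\,h(\vartheta)\prod_{i<j}s_{ij}(\vartheta_i-\vartheta_j)\ \overrightarrow{\prod_{I_0}}z^\dagger(\theta_j)\,\overrightarrow{\prod_{I_+}}z^\dagger(\theta_j)\,\overrightarrow{\prod_{I_-}}z(\theta_j)\,\overleftarrow{\prod_{I_0}}z(\theta_j-ia)\,\Psi.\tag{6.1}$$
The arrows point in the direction of increasing index. The coefficient of each monomial belongs to $\mathcal G_k$, and $\Psi$ is evaluated only inside the tube of Lemma 6.2. Thus (6.1) is a pointwise identity for each component.

We argue by induction on $k$, using Lemma 6.1. We apply the three terms of (2.5), with variable $\theta_1$, to the formula for $X\Phi(h_r)$, and sum over $r$. Write $d=\vartheta_1-\vartheta_j$.

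- *Creation term, $1\in I_+$.* Moving $z^\dagger(\theta_1)$ past $z^\dagger(\theta_j)$ with $j\in I_0$ gives $S(d+ia)$.
- *Annihilation term, $1\in I_-$.* By (2.3) and (S1), moving $z(\theta_1)$ past $z^\dagger(\theta_j)$ gives $S(d+ia)$ for $j\in I_0$ and $S(d)$ for $j\in I_+$. The $\delta$-terms occur at $d=2ia$ and $d=3ia$, where $p$ vanishes.
- *Bound state term, $1\in I_0$.* We must continue $\sum_r\xi_r(\zeta+2ia)z(\zeta)X\Phi(h_r)$ from real $\zeta$ to $\zeta=\theta_1-ia$.

In the last case, put $\vartheta_1=\zeta+2ia$. While $\zeta$ is real, move $z(\zeta)$ past all creation operators and past the $z(\theta_j)$ with $j\in I_-$. This gives $S(d+2ia)$ for $j\in I_0$ and $S(d+ia)$ for $j\in I_\pm$. The $\delta$-terms occur at $d=ia$ and $d=2ia$, and they vanish.

The coefficient is now entire, and $\Psi$ appears with the ordered arguments $(\theta_{I_0}-ia,\zeta,\text{real variables})$. By Lemma 6.2, this expression continues to $\zeta=\theta_1-ia$. By uniqueness, the continuation agrees with the one provided by Lemma 5.1. Finally, moving $z(\theta_1-ia)$ to the far right gives $S(d)$ for each $j\in I_0$, and $S(d)S(d+2ia)=S(d+ia)$ by (S2). This proves (6.1).

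*Positivity.* Choose
$$h(\theta)=\prod_{i<j}p(\theta_i-\theta_j)\prod_je^{-\delta(\theta_j-2ia)^2},$$
and take the scalar product of (6.1) with $e^{-\delta|\theta|^2}\Psi_n$. The left side has modulus at most $\|\Phi(h)\|$. In each term on the right, shift all $\theta_j$ with $j\in I_0$ simultaneously by $ia/2$. Lemma 6.2 and the Gaussian factors justify this shift.

Since $pS(\cdot+ia)=q$, the term with $I_0=\{1,\dots,k\}$ becomes
$$\frac{c^k\,n!}{(n-k)!}\int d\theta\prod_{i<j\le k}q(\theta_i-\theta_j)\prod_{j\le k}\big|e^{-\delta(\theta_j-ia/2)^2}\big|^2\prod_{j>k}e^{-\delta\theta_j^2}\ \big|\Psi_n(\theta-\tfrac{ia}2\mathbf 1_k)\big|^2.$$
This is at least $c_k\|e^{\frac a2\mathbf 1_k\cdot x}e^{-\delta|\theta|^2}\Psi_n\|^2$, with $c_k>0$.

Any other term has $k'=|I_0|<k$. It pairs $\Psi_n$ with $\Psi_{n'}$, where $|n'-n|\le k$, and both are shifted by $-\frac{ia}2\mathbf 1_{k'}$. Its combinatorial factor is $O(n^k)$. Its weight is bounded by a constant times $e^{-\delta\theta_j^2/2}$ in every integration variable. By the Cauchy–Schwarz inequality,
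$$M_k(n,\delta)^2\le C+Cn^k\max_{k'<k,\ |n'-n|\le k}M_{k'}(n',\delta/4)^2.$$
Since $M_0\le1$, induction on $k$ finishes the proof. ∎

### 6.3 Removal of the minimal distance

**Proposition 6.4.** *One has $\beta_n^{1/n}\to0$.*

*Proof.* By approximation, it suffices to consider $F=F_n(X)$ with $X$ entire and $\|X\|\le1$. Fix $0<\epsilon<\kappa/2$. By Lemma 6.2 applied to $\Delta^{1/4}X\Delta^{-1/4}$, the function $F$ is analytic near the set $|\operatorname{Im}\zeta_j|\le\epsilon$ and has Gaussian decay there. It is $S$-symmetric and $S(0)=-1$, so it vanishes whenever two variables coincide.

Let $\mu$ be the function of Lemma A.2, which has a simple pole at $0$. Fix $k$, and let $n>k$. For $\theta'\in\mathbb R^{n-k}$ with distinct entries, the function
$$\tilde F(\zeta)=F(\zeta,\theta')\prod_{i=1}^k\prod_{j=1}^{n-k}\mu(\zeta_i-\theta'_j)$$
has no poles and belongs to the Hardy space of $(\mathbb S_{-\epsilon,\epsilon})^k$. By Plancherel's theorem, its squared $L^2$-norm on $\mathbb R^k$ is at most the sum of those on the $2^k$ sets $\operatorname{Im}\zeta_i=\pm\epsilon$.

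On each of these sets, use $S$-symmetry to move the variables with $\operatorname{Im}\zeta_i=\epsilon$ to the last positions. Moving $\zeta_i$ past $\theta'_j$ produces the factor $S(\theta'_j-\zeta_i)$, whose modulus is exactly $|\mu(\zeta_i-\theta'_j)|^{-1}$. For the variables with $\operatorname{Im}\zeta_i=-\epsilon$, we have $|\mu|=1$. The $S$-factors among the $\zeta_i$ are bounded in terms of $k$ alone.

Integrating over $\theta'$, and using Lemma 5.2 and Proposition 6.3, we obtain
$$\int d\theta\,|F(\theta)|^2\prod_{i\le k<j}|\mu(\theta_i-\theta_j)|^2\le C_k\,n^{C_k}\,C^n,\tag{6.2}$$
where $C$ does not depend on $k$. Since $|F|$ is symmetric, the same holds with any $k$-element set of indices in place of $\{1,\dots,k\}$.

Now fix $E>0$, and take $K_E$ and $c_E$ from Lemma A.2. If $|\theta|^2\le En$, that lemma applied to the measure $\frac1n\sum_j\delta_{\theta_j}$ gives
$$\sum_{i,j}K_E(\theta_i-\theta_j)\ge c_En^2.$$
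Let $I$ consist of $k$ indices $i$ for which $\sum_jK_E(\theta_i-\theta_j)$ is largest. Then
$$\sum_{i\in I,\ j\notin I}\log|\mu(\theta_i-\theta_j)|\ge c_Ekn-k^2\|K_E\|_\infty .$$
There are at most $n^k$ possible sets $I$. By (6.2),
$$\int_{|\theta|^2\le En}|F|^2\le C_{k,E}\,n^{C_k+k}\,C^ne^{-2c_Ekn}.$$
On the complement, the Gaussian factor in $F$ and $\|\Delta^{1/4}X\Omega\|\le1$ bound the integral by $e^{-2En}$. Therefore
$$\limsup_n\beta_n^{2/n}\le\max\{Ce^{-2c_Ek},\,e^{-2E}\}.$$
Let $k\to\infty$, and then $E\to\infty$. ∎

Combining Proposition 6.4 with Theorems 2.1, 5.3 and 5.4, we obtain our final result.

**Theorem 6.5.** *Let $S$ be a Bullough–Dodd $S$-matrix (2.2), with any $0<b<\pi/3$. Then $\Xi_s$ is nuclear for every $s>0$. The net $\mathcal A$ is a Poincaré covariant Haag–Kastler net satisfying Haag duality and weak additivity. Every double cone algebra is a type III$_1$ factor for which the vacuum is cyclic and separating. The net is asymptotically complete, and its $S$-matrix factorizes with scattering function $S$.*

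## 7 Outlook

For $S$-matrices with more zeros than (2.2), we have not removed the minimal distance. For them, the Fourier transform (A.1) is negative at the origin, so the proof of Proposition 6.4 does not apply. We do not know whether their small double cones contain nontrivial observables. We have also not treated nonrational $S$, or the models with several particle species of [7].

The positivity in (A.1) also holds for the sinh-Gordon $S$-matrix $f_b$. We expect the method of Section 6.3 to remove the minimal distance of [1] in that model, but we have not carried this out here.

## A Properties of the $S$-matrix

### A.1 A factorization

**Lemma A.1.** *There are $\kappa\in(0,a/2)$ and $\gamma\in H^\infty(\mathbb S_{-\kappa,\pi})$ such that $S(\zeta)=-e^{\gamma(\zeta)-\gamma(-\zeta)}$ on $\mathbb S_{-\kappa,\kappa}$.*

*Proof.* The function $S$ is rational in $e^\zeta$, is unimodular on $\mathbb R$, and has $S(0)=-1$. For small $\kappa$, the branch $\ell=\log(-S)$ with $\ell(0)=0$ is therefore odd, bounded and analytic in $\mathbb S_{-3\kappa,3\kappa}$. Put
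$$\gamma(\zeta)=\frac1{2\pi i}\int_{\mathbb R-2i\kappa}\frac{e^{-(w-\zeta)^2}}{w-\zeta}\,\ell(w)\,dw .$$
This function is bounded and analytic in $\mathbb S_{-\kappa,\pi}$. Since $\ell$ is odd, $\gamma(-\zeta)$ is given by the same integrand on $\mathbb R+2i\kappa$. Cauchy's formula yields $\gamma(\zeta)-\gamma(-\zeta)=\ell(\zeta)$. ∎

### A.2 A positivity property of the Bullough–Dodd $S$-matrix

Let $S$ be as in (2.2), and let $0<\epsilon<\kappa/2$. Choose $\mu_0\in H^\infty(\mathbb S_{-\epsilon,\epsilon})$ such that $\log|\mu_0|$ is the bounded harmonic function with boundary values $0$ at $\theta-i\epsilon$ and $\log|S(\theta+i\epsilon)|$ at $\theta+i\epsilon$. Put
$$\mu(\zeta)=\coth\Big(\frac{\pi\zeta}{4\epsilon}\Big)\mu_0(\zeta).$$

**Lemma A.2.** *The only pole of $\mu$ in the strip is a simple pole at $0$, and*
$$|\mu(\theta-i\epsilon)|=1,\qquad|\mu(\theta+i\epsilon)|=|S(\theta+i\epsilon)|.$$
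*For every $E>0$, there are $c_E>0$ and a bounded continuous function $K_E\le\log|\mu|$ on $\mathbb R$ such that*
$$\iint K_E(\theta-\theta')\,d\nu(\theta)\,d\nu(\theta')\ge c_E$$
*for all probability measures $\nu$ with $\int\theta^2d\nu\le E$.*

*Proof.* The first statement holds because the hyperbolic cotangent above is unimodular on both boundary lines.

We use the convention $\hat f(\omega)=\int e^{-i\omega\theta}f(\theta)\,d\theta$. For $0<t<\pi$, the function $-if_t'/f_t$ has Fourier transform $2\pi\cosh((\frac\pi2-t)\omega)/\cosh\frac{\pi\omega}2$. So $-iS'/S$ has Fourier transform $2\pi\varphi$, where
$$\varphi(\omega)=\frac{\cosh((\frac\pi2-b)\omega)+\cosh((\frac\pi6-b)\omega)-\cosh\frac{\pi\omega}6}{\cosh\frac{\pi\omega}2}.$$
Since $0<b<\pi/3$, we have $|\frac\pi2-b|<\frac\pi2$ and $|\frac\pi6-b|<\frac\pi6$. Hence $\varphi(\omega)<1$ for $\omega\neq0$.

Integration in the imaginary direction shows that $\log|S(\cdot+i\epsilon)|$ has Fourier transform $-2\pi\varphi(\omega)\sinh(\epsilon\omega)/\omega$. Harmonic extension to the middle line multiplies this by $1/(2\cosh\epsilon\omega)$.

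For $0<\tau<\epsilon$, define
$$K^\tau(\theta)=\log\Big|\coth\frac{\pi(\theta+i\tau)}{4\epsilon}\Big|+\log|\mu_0(\theta)|.$$
This function is bounded and continuous, and it increases to $\log|\mu|$ as $\tau\downarrow0$. Its first summand is the Green function of the strip with pole at $0$, evaluated at $\theta+i\tau$. Thus
$$\widehat{K^\tau}(\omega)=\pi\,\frac{\sinh((\epsilon-\tau)\omega)-\varphi(\omega)\sinh\epsilon\omega}{\omega\cosh\epsilon\omega}\ \nearrow\ \pi\,\frac{\tanh\epsilon\omega}{\omega}\,\big(1-\varphi(\omega)\big)\qquad(\tau\downarrow0).\tag{A.1}$$
Each $\widehat{K^\tau}$ is integrable, and the limit is positive for $\omega\ne0$.

By monotone convergence, for every probability measure $\nu$ the energy
$$\mathcal I_\tau(\nu)=\iint K^\tau(\theta-\theta')\,d\nu\,d\nu=\frac1{2\pi}\int\widehat{K^\tau}\,|\hat\nu|^2\,d\omega$$
is positive once $\tau$ is small enough. The probability measures with second moment at most $E$ form a weakly compact set, on which each $\mathcal I_\tau$ is continuous. The open sets $\{\mathcal I_\tau>0\}$ increase as $\tau\downarrow0$ and cover this set, so one of them contains it. For that $\tau$, take $K_E=K^\tau$ and let $c_E$ be the minimum of $\mathcal I_\tau$. ∎

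## References

[1] Alazzawi S., Lechner G., Inverse scattering and local observable algebras in integrable quantum field theories, *Comm. Math. Phys.* **354** (2017), 913–956, arXiv:1608.02359.

[2] Araki H., *Mathematical theory of quantum fields*, Oxford University Press, 1999.

[3] Borchers H.-J., The CPT-theorem in two-dimensional theories of local observables, *Comm. Math. Phys.* **143** (1992), 315–332.

[4] Bostelmann H., Cadamuro D., Characterization of local observables in integrable quantum field theories, *Comm. Math. Phys.* **337** (2015), 1199–1240, arXiv:1402.6127.

[5] Buchholz D., Lechner G., Modular nuclearity and localization, *Ann. Henri Poincaré* **5** (2004), 1065–1080.

[6] Cadamuro D., Tanimoto Y., Wedge-local fields in integrable models with bound states, *Comm. Math. Phys.* **340** (2015), 661–697, arXiv:1502.01313.

[7] Cadamuro D., Tanimoto Y., Wedge-local fields in integrable models with bound states II. Diagonal $S$-matrix, *Ann. Henri Poincaré* **18** (2017), 233–279, arXiv:1601.07092.

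[8] Driessler W., Fröhlich J., The reconstruction of local observable algebras from the Euclidean Green's functions of relativistic quantum field theory, *Ann. Inst. H. Poincaré Sect. A* **27** (1977), 221–236.

[9] Kozlowski K.K., On convergence of form factor expansions in the infinite volume quantum Sinh-Gordon model in 1+1 dimensions, *Invent. Math.* **233** (2023), 725–827, arXiv:2007.01740.

[10] Lechner G., Polarization-free quantum fields and interaction, *Lett. Math. Phys.* **64** (2003), 137–154.

[11] Lechner G., Construction of quantum field theories with factorizing $S$-matrices, *Comm. Math. Phys.* **277** (2008), 821–860, math-ph/0601022.

[12] Mund J., The Bisognano–Wichmann theorem for massive theories, *Ann. Henri Poincaré* **2** (2001), 907–926.

[13] Schroer B., Modular wedge localization and the $d=1+1$ formfactor program, *Ann. Physics* **275** (1999), 190–223.

[14] Simon B., *Trace ideals and their applications*, 2nd ed., Amer. Math. Soc., 2005.

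[15] Takesaki M., *Theory of operator algebras II*, Springer, 2003.

[16] Tanimoto Y., Self-adjointness of bound state operators in integrable quantum field theory, arXiv:1508.06402.

[17] Tanimoto Y., Bound state operators and wedge-locality in integrable quantum field theories, *SIGMA* **12** (2016), 100, 39 pages, arXiv:1602.04696.
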